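\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OK}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\DeclareMathOperator{\norm}{{\mathcal N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Shortest paths in Ramanujan graphs]%
      {Hardness of shortest paths in the Lubotzky--Phillips--Sarnak
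       graphs of prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\equiv1\pmod 4$. We prove that it is NP-hard, under zero
error randomized reductions, to approximate distances in the Ramanujan
graphs $X^{p,q}$ of prime power level $q$ within any factor less than
$3/2$. More precisely, it is hard to tell a vertex at distance at most
$(2+\varepsilon)\log_pq$ from one at distance at least
$(3-\varepsilon)\log_pq$. Distances up to $2\log_pq$ are easy to
compute, and almost every vertex is at distance $(3+o(1))\log_pq$.
The exact problem is already NP-hard when $q$ is the fourth power of a
prime. No unproved hypothesis is used.
\end{abstract}
\maketitle

\section*{introduction}

The Ramanujan graphs $X^{p,q}$ were introduced by Lubotzky, Phillips
and Sarnak in \cite{LPS} and by Margulis in \cite{Margulis}. They have
degree $p+1$ and about $q^3$ vertices, and Lubetzky and Peres showed
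that almost all pairs of vertices are at distance $(3+o(1))\log_pq$
(see \cite{LuPe}). The problem of finding short paths in time
polynomial in $\log q$ came to the fore with the hash function of
\cite{CGL}. Petit, Lauter and Quisquater gave a heuristic algorithm
for it in \cite{PLQ}. Using ideas of Ross and Selinger \cite{RS}, the
length of the paths was later brought down to about $7\log_pq$ for a
typical vertex, again heuristically (see \cite{CPP} and
\cite{Sardari}). This leaves the question of whether one can find
paths that are shortest, or close to shortest.\par

A path of length $k$ is a representation of $p^k$ as a sum of four
squares subject to a congruence. Quadratic equations with side
conditions have been known to give NP-complete problems since the work
of Manders and Adleman \cite{MA}. Sarnak pointed out the relevance of
this to navigation (see \cite{Sarnak} and \cite{PS}), and in
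\cite{Sardari} Sardari proved, assuming conjectures on the
distribution of primes, that representing a number as a sum of squares
with congruence conditions is NP-complete, with a view to the graphs
$X^{p,q}$. We take from these works the idea of encoding a subset sum
in the choices between split primes and their conjugates. For the
graphs themselves the number to be represented must be a power of $p$,
and it must be so small that no other path competes with the intended
ones. We know of no earlier unconditional hardness result for these
graphs, and of no result on hardness of approximation.\par

Here we prove both, for prime power level. Let $e$ be one of the
numbers $4,40,364,\dotsc$ of the form $(9^r-1)/2$, and let $q=P^e$
with $P$ prime. We show that it is NP-hard, under zero error
randomized reductions, to distinguish distance at most
$(2+1/e+\varepsilon)\log_pq$ from distance at least
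$(3-1/e-\varepsilon)\log_pq$. Our method does not reach the case where
$q$ itself is prime.\par

The first section recalls the description of distances by quaternions,
shows that distances up to $2\log_pq$ can be computed efficiently, and
sets up coordinates over the Eisenstein integers.\par

The second section contains the arithmetic. A sieve argument due to
Iwaniec \cite{Iwaniec} supplies one quaternion, and an identity turns
it into an unusually short path modulo $P^e$. The identity iterates
the factorization of $1-y^3$, as in Grover's fixed point search
\cite{Grover}. Competing paths correspond to very good Pad\'e
approximants to an infinite product, and we prove that there are none.
The third section makes this explicit for $e=4$.\par

The fourth section gives the reduction and proves the main result,
Theorem~\ref{thm:main}. The instance to be solved is not stored in the
level. It is stored in a Kneser neighbor of $\Z^4$, and this is what
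lets the level be a prime power.


\section{Quaternions and Ramanujan graphs}
\label{sec:graphs}

Throughout, $p\equiv1\pmod4$ is a fixed prime. Let
$L=\Z+\Z\qi+\Z\qj+\Z\qk$ be the ring of integral Hamilton
quaternions, which we identify with $\Z^4$. We write
$\langle x,x'\rangle$ for the standard inner product and
$\norm x:=\langle x,x\rangle$ for the norm.

\subsection{The distance}
Let $q$ be a power of a prime $P\equiv1\pmod4$ such that $p$ is not a
square modulo $P$, and put
\[
  G_q:=(L/qL)^\times/(\Z/q\Z)^\times\cong\PGL_2(\Z/q\Z).
\]
Up to sign, there are $p+1$ elements of norm $p$ in $1+2L$.

\begin{defi}
The graph $X^{p,q}$, of \emph{level} $q$, is the Cayley graph of $G_q$
with respect to these $p+1$ elements. For $g\in G_q$ we denote by
$\dist(g)$ its distance to the identity.
\end{defi}

This is a connected bipartite Ramanujan graph (see \cite{LPS}, and
\cite[Chapter 7]{Lubotzky} for general level). A vertex is given by
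four residues modulo $q$, so \emph{polynomial time} will mean time
polynomial in $\log q$.

\begin{lemma}\label{lem:dist}
The number $\dist(g)$ is the least $k$ for which some $x\in1+2L$ of
norm $p^k$ has image $g$ in $G_q$.
\end{lemma}
\begin{proof}
A product of $k$ generators lies in $1+2L$ and has norm $p^k$.
Conversely, by \cite[Corollary 3.2]{LPS} any such element is $\pm p^h$
times a product of $k-2h$ generators.
\end{proof}

\begin{prop}\label{prop:easy}
Fix $C\geq0$. Given $g\in G_q$ and $k$ with $p^k\leq q^2(\log q)^C$,
one can decide in expected polynomial time whether $\dist(g)\leq k$.
\end{prop}
\begin{proof}
Let $\tilde g\in L$ represent $g$, and let $k'\leq k$. An element of
norm $p^{k'}$ with image $g$ is congruent to $\mu\tilde g$ modulo $q$,
where $\mu^2\norm\tilde g\equiv p^{k'}$. There are at most two such
$\mu$, and they are found by extracting a square root modulo $P$ and
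lifting it. For each of them we test the at most $(1+2p^{k/2}/q)^4$
vectors in the residue class whose coordinates are bounded by
$p^{k/2}$.
\end{proof}

\subsection{Eisenstein coordinates}
Put $s:=\qi+\qj+\qk$ and $J:=\qi-\qj$, so that $s^2=-3$ and
$sJ=\qi+\qj-2\qk$. We regard $K:=\Q(s)$ as a subfield of $\C$, with
trace $\Tr$ and ring of integers $\OK=\Z[\omega]$, where
$\omega=(-1+s)/2$. Note that $\Z[s]=\Z+2\OK$ is contained in $L$.

The vectors $1,s,J,sJ$ are orthogonal, of norms $1,3,2,6$. Hence every
rational quaternion is uniquely of the form $u+tJ$ with $u,t\in K$,
and
\begin{equation}\label{eq:coord}
  \norm(u+tJ)=|u|^2+2|t|^2,\qquad
  \langle u+tJ,u'+t'J\rangle
     =\tfrac12\Tr(u\overline{u'})+\Tr(t\overline{t'}).
\end{equation}
Moreover,
\begin{equation}\label{eq:index}
  6L\subseteq\Z[s]+\Z[s]J\subseteq L.
\end{equation}

\subsection{Neighbors}
We will use the following construction of Kneser \cite{Kneser}.

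\begin{lemma}\label{lem:neighbor}
Let $b$ be a power of $7$, and let $v\in L$ satisfy $v\notin7L$ and
$b^2\mid\norm v$. Put
\[
  L_v:=\{x\in L\;:\;b\mid\langle x,v\rangle\},\qquad
  L':=L_v+\Z\,\frac vb .
\]
There is an isometry $R$ of $\Q^4$ such that $R(L')=L$. It preserves
$L[1/7]$, and it can be computed in time polynomial in $\log\norm v$.
\end{lemma}
\begin{proof}
The inner product is integral on $L'$. Since $v\in L_v$ and
$v\notin7L$, the lattice $L_v$ has index $b$ both in $L$ and in $L'$.
Thus $L'$ is a positive definite unimodular lattice of rank $4$, and
so it has an orthonormal basis. In fixed rank the vectors of norm $1$
are found in polynomial time by lattice reduction. Finally,
$L'[1/7]=L[1/7]$.
\end{proof}


\section{Short paths for level $P^e$}
\label{sec:short}

Fix an integer $r\geq1$, and put
\[
  n:=9^r,\qquad e:=\frac{n-1}2,\qquad
  \U(y):=\prod_{\sigma=0}^{2r-1}\bigl(1-\omega y^{3^\sigma}\bigr).
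\]
The number $e$ is even, and it is the degree of $\U$. Conjugation,
trace and imaginary part will be applied to polynomials and power
series coefficient by coefficient.

\subsection{An identity}
From $(1-y)(1-\omega y)(1-\bar\omega y)=1-y^3$ we get
$(1-y)\,\U\,\overline{\U}=1-y^n$. Therefore, if $N>Y>0$ are integers
such that $N-Y=|\alpha|^2$ with $\alpha\in\OK$, then
\begin{equation}\label{eq:identity}
  N^n=|\alpha U|^2+Y^n,\qquad\text{where}\quad U:=N^e\,\U(Y/N)\in\OK.
\end{equation}
We will take $N$ to be a power of $p$, and $Y$ to have a prime factor
$P$ nearly as large as $N$. Writing $Y^n=2|t|^2$ with $P^e\mid t$, we
obtain quaternions $\alpha U+tJ$ of norm $N^n$, all congruent modulo
$q=P^e$. Here $N^n$ is roughly $q^{2+1/e}$. The next two results will
show that the first coordinate cannot be changed.

Let $\U_\infty:=\prod_{\sigma\geq0}(1-\omega y^{3^\sigma})$, so that
$\U_\infty\equiv\U\pmod{y^n}$. For $w\in\C[y]$, let $o(w)$ be the order
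of vanishing of $\im(\U_\infty\overline w)$ at $y=0$. This order does
not change if $w$ is multiplied by a real polynomial with nonzero
constant term.

\begin{lemma}\label{lem:pade}
If $w\in\C[y]$ satisfies $\deg w\leq k$ and $o(w)\geq2k+2$, then $w=0$.
\end{lemma}
\begin{remark}
See \cite{Badziahin} for statements of the same kind on the continued
fractions of other infinite products.
\end{remark}
\begin{proof}
We use induction on $k$. If $k=0$, the hypothesis says that
$\overline w$ and $\omega\overline w$ are both real, so $w=0$.

Let $k\geq1$ and $h:=\lfloor k/3\rfloor$. Let $V$ be the real vector
space of polynomials of degree at most $h$ with $o\geq2h+1$. By
induction $\dim V\leq1$. A nonzero element of $V$ cannot vanish at
$1$, since its quotient by $1-y$ would contradict the case $h-1$.

Write
\[
  (1-\bar\omega y)\,w(y)=w_0(y^3)+y\,w_1(y^3)+y^2w_2(y^3).
\]
Setting $y=\omega$ gives
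\begin{equation}\label{eq:relation}
  w_0(1)+\omega\,w_1(1)+\omega^2w_2(1)=0.
\end{equation}
Since $\U_\infty(y)=(1-\omega y)\,\U_\infty(y^3)$, we have
$\U_\infty\overline w=\sum_iy^i\,(\U_\infty\overline{w_i})(y^3)$.
The three terms involve different powers of $y$, so for $i=0,1,2$
\[
  i+3\deg w_i\leq k+1,\qquad i+3\,o(w_i)\geq2k+2.
\]
These inequalities and the induction hypothesis give the following.
\begin{enumerate}
\item If $k=3h$, then $w_0,w_1\in V$. Also $\deg w_2\leq h-1$ and
      $o(w_2)\geq2h$, so $w_2=0$.
\item If $k=3h+1$, then $w_1,w_2\in V$. Also $\deg w_0\leq h$ and
      $o(w_0)\geq2h+2$, so $w_0=0$.
\item If $k=3h+2$, then $o(w_i)\geq2h+2$ for all $i$. Also
      $\deg w_0\leq h+1$, while $w_1$ and $w_2$ have degree at most
      $h$, so $w_1=w_2=0$.
\end{enumerate}
In the first two cases the two remaining polynomials are real
multiples of a single polynomial that does not vanish at $1$. Two
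distinct cube roots of unity are independent over $\R$, so both
multiples are zero by \eqref{eq:relation}. In the third case
\eqref{eq:relation} gives $w_0(1)=0$, and the induction hypothesis
applies to $w_0/(1-y)$.
\end{proof}

\begin{prop}\label{prop:noshort}
There is a constant $c_e>0$, depending only on $e$, with the following
property. Let $N>Y>0$ be integers, let $P$ be an odd prime dividing
$Y$ but not $N$, and put $q=P^e$ and $U=N^e\,\U(Y/N)$. Then every
nonzero $w\in\OK$ such that $q\mid\Tr(U\overline w)$ satisfies
\[
  |w|\geq c_e\,q\,N^{-e/2}.
\]
\end{prop}
\begin{proof}
The polynomials $A\in K[y]$ of degree at most $e/2$ form a rational
vector space of dimension $e+2$, on which the congruence
\begin{equation}\label{eq:approx}
  \im(\U\,\overline A)\equiv0\pmod{y^e}
\end{equation}
imposes $e$ linear conditions. Fix two solutions $A_1,A_2\in\OK[y]$
that are independent over $\Q$, hence over $\R$. Their values at any
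real $y_0\neq0$ are also independent over $\R$. Indeed, if a real
combination vanishes at $y_0$, its quotient by $y-y_0$ has degree at
most $e/2-1$ and $o\geq e$, so it is zero by Lemma~\ref{lem:pade}.

Let $\Lambda:=\{w\in\OK\;:\;q\mid\Tr(U\overline w)\}$. Since
$\Tr U\equiv2N^e\not\equiv0\pmod P$, this lattice has index $q$ in
$\OK$, and covolume $q\sqrt3/2$ in $\C$. By \eqref{eq:approx} the
polynomial $\Tr(\U\,\overline{sA_i})\in\Z[y]$ is divisible by $y^e$,
and its degree is at most $3e/2$. Hence the numbers
$z_i:=s\,N^{e/2}A_i(Y/N)\in\OK$ satisfy
$Y^e\mid\Tr(U\overline{z_i})$, and they belong to $\Lambda$. They are
independent over $\R$, and $|z_i|\ll_eN^{e/2}$. A nonzero
$w\in\Lambda$ is independent of one of them, and for that one
$|w|\,|z_i|\geq q\sqrt3/2$.
\end{proof}

\subsection{A supply of primes}
We now need many solutions of $N-Y=|\alpha|^2$ in which $Y$ is a
prescribed number times a prime. Fix an integer $P_0$ such that
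\[
  P_0\equiv1\pmod{12},\qquad P_0\equiv2\pmod7,\qquad
  \Bigl(\frac{P_0}{p}\Bigr)=-1.
\]
A prime $P\equiv P_0\pmod{84p}$ splits in $K$, and by quadratic
reciprocity it satisfies the conditions of \S\ref{sec:graphs}.

\begin{prop}\label{prop:sieve}
There is a $\delta_0\in(0,1/20)$ such that the following holds for all
large even $l$. Let $N=p^l$, and let $m\leq N^{\delta_0}$ be a product
of primes $\equiv1\pmod3$ other than $p$, with $\varphi(m)\geq m/2$.
Then there are at least $N/(m\log^2N)$ primes $P\equiv P_0\pmod{84p}$
such that $N-24mP$ is the norm of a nonzero element of $\OK$.
\end{prop}
\begin{proof}
We follow the argument of \cite{Iwaniec}, keeping track of $m$. Let
$0<\delta<1/20$ and $m\leq N^\delta$, and let $N$ be large in terms of
$\delta$. Implied constants will depend only on $p$.

Put $Z:=N/(48m)$, and consider the integers $N-24mP$, where $P\leq Z$
is a prime congruent to $P_0$. They are positive, prime to $6p$, and
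congruent to $1$ modulo $3$. We sift them by the set $\mathcal P$ of
primes $\ell\equiv2\pmod3$ such that $\ell\nmid2p$ and
$\ell<z:=N^{1/2-2\delta}$. If $d$ is a product of distinct primes in
$\mathcal P$, then $d$ divides $N-24mP$ exactly when $P$ lies in a
certain reduced class modulo $84pd$. So the number of terms divisible
by $d$ is $X/\varphi(d)+E_d$, with
$X:=\operatorname{li}(Z)/\varphi(84p)$. Since $Z\gg N^{1-\delta}$, the
Bombieri--Vinogradov theorem gives
\[
  \sum_{d<D}|E_d|\leq\frac Z{\log^3N},\qquad D:=N^{1/2-\delta}.
\]

By the lower bound sieve of dimension $1/2$ (see \cite[Theorem 11.13
and Chapter 14]{FI}), the number of terms with no factor in
$\mathcal P$ is at least
\[
  X\prod_{\ell\in\mathcal P}\Bigl(1-\frac1{\ell-1}\Bigr)
   \bigl(\mathfrak f(\xi)+o(1)\bigr)-\sum_{d<D}|E_d|,
  \qquad \xi:=\frac{\log D}{\log z},
\]
where, for $1\leq\xi\leq3$, the function $\mathfrak f(\xi)$ is a
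positive constant times $\xi^{-1/2}\int_1^\xi(t^2-t)^{-1/2}\,dt$. In
our case $1+2\delta\leq\xi\leq2$, so $\mathfrak f(\xi)\gg\delta^{1/2}$,
and the number of surviving terms is
\begin{equation}\label{eq:lower}
  \gg\delta^{1/2}\,Z\,(\log N)^{-3/2}.
\end{equation}

Each term has an even number of prime factors $\equiv2\pmod3$, counted
with multiplicity, and $z^3>N$. Hence a surviving term that is not a
norm gives a solution of
\begin{equation}\label{eq:switch}
  24mP+a\ell_1\ell_2=N,
\end{equation}
where $\ell_1,\ell_2$ are primes, $z\leq\ell_1\leq N^{1/2}$, and
$a\leq N^{4\delta}$ is a product of primes $\equiv1\pmod3$.

Fix $a$ and $\ell_1$. If \eqref{eq:switch} has a solution then
$a\ell_1$ is prime to $24m$, because $N$ is. The positive solutions
$(P,\ell_2)$ are then the values of two linear polynomials, with
leading coefficients $a\ell_1$ and $-24m$ and resultant $\pm N$, on an
interval of length $T:=N/(24ma\ell_1)\geq N^{1/5}$. By the upper bound
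sieve \cite[Theorem 2.3]{HR}, both values are prime at
\[
  \ll\Bigl(\frac{\Delta}{\varphi(\Delta)}\Bigr)^2\frac T{\log^2T}
  \ll\Bigl(\frac a{\varphi(a)}\Bigr)^2\frac Z{a\ell_1\log^2N}
\]
points, where $\Delta:=24ma\ell_1N$. By Mertens' estimates,
$\sum1/\ell_1\ll\delta$ and
\[
  \sum_a\frac a{\varphi(a)^2}
  \leq\prod_{\substack{\ell\leq N^{4\delta}\\ \ell\equiv1\ (3)}}
      \Bigl(1+\frac1\ell+O(\ell^{-2})\Bigr)
  \ll(\delta\log N)^{1/2}.
\]
Thus $\ll\delta^{3/2}Z(\log N)^{-3/2}$ surviving terms fail to be
norms. For a small enough $\delta=\delta_0$ this is less than half of
\eqref{eq:lower}, and the claim follows.
\end{proof}


\section{Example: exponent $e=4$}

Let $r=1$, so that $n=9$, $e=4$ and
$\U=(1-\omega y)(1-\omega y^3)$. The identity \eqref{eq:identity}
reads
\[
  N^9=\bigl|\alpha\,(N-\omega Y)(N^3-\omega Y^3)\bigr|^2+Y^9 .
\]
In the proof of Proposition~\ref{prop:noshort} we can take
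\[
  A_1=y-\omega y^2,\qquad A_2=1+\omega^2y+(\omega-1)y^2 .
\]
Indeed, modulo $y^4$ the products $\U\,\overline{A_1}\equiv y+y^2+y^3$
and $\U\,\overline{A_2}\equiv1-y^2-y^3$ are real. Their values at a
real $y\neq0$ are independent, since
$\im(A_1\overline{A_2})=\frac{\sqrt3}2\,y^4$.

To see what sizes to expect, suppose that $P$ is about as large as
$N$, so that $q$ is about $N^4$. The quaternions $\alpha U+tJ$ have
norm about $q^{9/4}$. If we replace $\alpha U$ by $\alpha U+qw$
without changing the norm modulo $q^2$, then
Proposition~\ref{prop:noshort} applies to $\overline\alpha w$, and so
$w=0$ or $|w|\gg N^{3/2}$. In the second case the norm is at least
about $q^2N^3$, that is $q^{11/4}$. The exponents $9/4$ and $11/4$ are
those of Theorem~\ref{thm:main} below.


\section{Hardness for level $P^e$}
\label{sec:hard}

We reduce from the partition problem, which is NP-complete by
\cite{Karp}: given positive integers $a_1,\dotsc,a_M$, decide whether
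$\sum\pm a_\nu=0$ for some choice of signs. In that case we call the
instance \emph{solvable}.

Keep the notation of \S\ref{sec:short}, and fix $0<\varepsilon<1/4$.
Choose a rational number $0<\delta\leq\delta_0$ such that
\begin{equation}\label{eq:delta}
  \frac{2+1/e}{1-2\delta}\leq2+\frac1e+\varepsilon,\qquad
  \frac{1+1/e+3\delta}{1-2\delta}\leq1+\frac1e+\varepsilon.
\end{equation}
From now on constants may depend on $p$, $e$ and $\varepsilon$. If
$p=\pi\overline\pi$ splits in $\OK$ we put $\rho:=\pi/\overline\pi$,
and otherwise we put $\rho:=1$.

Because of the exponent $n$ in \eqref{eq:identity}, we will have to
allow odd coefficients up to $n$ in place of signs. Call
$(c_1,\dotsc,c_{2M})$ \emph{admissible} if all the $c_\nu$ are odd
integers with $|c_\nu|\leq n$. Put $B:=1+n(n+1+\sum a_\nu)$ and
\[
  \gamma_\nu:=a_\nu+nB^\nu,\qquad\gamma_{M+\nu}:=B^\nu
  \qquad(1\leq\nu\leq M).
\]

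\begin{lemma}\label{lem:gadget}
The instance is solvable if and only if $\sum c_\nu\gamma_\nu=0$ for
some admissible $(c_\nu)$.
\end{lemma}
\begin{proof}
The sum equals
$\sum_{\nu\leq M}c_\nu a_\nu+\sum_{\nu\leq M}(nc_\nu+c_{M+\nu})B^\nu$.
The coefficient of each power of $B$ is less than $B$ in absolute
value, so the sum vanishes only when all of them do. Finally,
$nc_\nu+c_{M+\nu}=0$ means that $c_\nu=\pm1$ and $c_{M+\nu}=\mp n$.
\end{proof}

Let $f\geq2M$ be the least integer which exceeds a large constant and
satisfies $7^f>n\sum\gamma_\nu$. It is bounded by a polynomial in the
size of the instance. Put
\[
  b:=7^{2f},\qquad N:=p^l,
\]
where $l$ is the least multiple of $6$ such that
$N^\delta\geq7^{f^4}$. Thus $l=O(f^4)$, $b\leq N^\delta$ and
$N\equiv1\pmod7$. We construct a level $q$ and a vertex $g\in G_q$ as
follows.

\begin{enumerate}
\item Find $\tau_1,\dotsc,\tau_{2M}\in\OK$ whose norms are distinct
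      primes between $7^{f^3}/2$ and $7^{f^3}$, and such that
      \[
        \tau_\nu\equiv1+7^f\gamma_\nu s\pmod b .
      \]
      Put $m:=\prod|\tau_\nu|^2$. Then $m\equiv1\pmod7$, $m\leq N^\delta$,
      and $m$ satisfies the hypotheses of Proposition~\ref{prop:sieve}.
\item Find $\alpha\in\Z[s]$ and $\varpi\in\OK$ such that
      $P:=|\varpi|^2$ is prime,
      \[
        N=|\alpha|^2+24mP,\qquad P\equiv P_0\pmod{84p},\qquad
        P\geq N^{1-2\delta},
      \]
      and
      \begin{equation}\label{eq:generic}
        (\varpi/\overline\varpi)^6\not\equiv\rho^{6c}\pmod{7^f}
        \qquad\text{for all integers $|c|\leq2el$.}
      \end{equation}
\item Put $q:=P^e$, $Y:=24mP$, $u:=\alpha U$ with $U$ as in
      \eqref{eq:identity}, and $t_0:=2s\varpi Y^e$. Since $Y$ is
      even, $u$ and $t_0$ lie in $\Z[s]$. Since $Y\equiv-1\pmod7$,
      \[
        |u|^2=N^n-Y^n\equiv2,\qquad 2|t_0|^2=Y^n/m\equiv-1\pmod7 .
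      \]
      By Hensel's lemma, find an integer $\lambda\equiv2\pmod7$ such
      that $b^2$ divides $\lambda^2|u|^2+2|t_0|^2$, and put
      \[
        v:=\lambda su+st_0J .
      \]
\item By \eqref{eq:coord} and \eqref{eq:index}, the vector $v$
      satisfies the hypotheses of Lemma~\ref{lem:neighbor}. Compute
      the isometry $R$. The vector $R(u)\in L[1/7]$ has norm
      $N^n-Y^n\equiv1\pmod4$, so exactly one of its coordinates is
      odd. Compose $R$ with a permutation of the coordinates so that
      $R(u)\equiv1\pmod2$. Let $g$ be the image of $R(u)$ in $G_q$.
\end{enumerate}

\begin{lemma}\label{lem:time}
These steps can be carried out in expected time polynomial in $f$.
\end{lemma}
\begin{proof}
Only (1) and (2) require a search. All the conditions can be checked
with certainty in polynomial time, using \cite{AKS} for primality.

For (1), put $X=7^{f^3}$. If $\chi$ is a ray class character of $K$
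modulo $b$ and $X/2\leq x\leq X$, then by
\cite[Theorems 5.13 and 5.35]{IK} the sum of
$\chi(\mathfrak p)\log N\mathfrak p$ over the prime ideals of norm at
most $x$ is
\[
  \mathbf 1_{\chi=1}\,x+O\bigl(x\exp(-c\sqrt{\log x})\bigr)
\]
for some $c>0$, apart from the term due to a possible exceptional zero
when $\chi$ is real. A real $\chi$ has conductor dividing $7$, so only
finitely many $L$-functions are involved and this term is absorbed by
the error. The error is $o(X/b^2)$, and $K$ has class number one.
Hence each invertible residue class modulo $b$ contains
$\gg X/(b^2\log X)$ elements of prime norm between $X/2$ and $X$, out
of $O(X/b^2)$ elements of norm at most $X$. So each $\tau_\nu$ is found
after $O(f^3)$ random trials on average.

For (2), Proposition~\ref{prop:sieve} gives $N/(m\log^2N)$ primes $P$.
At most $N^{1-2\delta}\leq N^{1-\delta}/m$ of them are too small. Next,
$\OK/7^f\OK\cong(\Z/7^f\Z)^2$, with conjugation exchanging the
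factors. So for each $c$, condition \eqref{eq:generic} fails on at
most $6\cdot7^f$ of the $7^{2f}$ residue classes. As $N/m\geq7^{2f}$,
it fails for $O(l\,7^{-f}N/m)$ elements $\varpi$ of norm at most
$N/m$. Since $l$ and $\log N$ are $O(f^4)$, at least half of the
primes $P$ are left, whichever $\varpi$ of norm $P$ is chosen.

The congruence $|\alpha|^2\equiv N\pmod m$ defines $\varphi(m)$ classes
in $\OK/m\OK\cong(\Z/m\Z)^2$, and we can sample them since we know the
$\tau_\nu$. Choose $\alpha$ at random among the $O(N/m)$ elements of
these classes whose coordinates in the basis $1,\omega$ lie in
$[-Hm,Hm)$, where $H=\lceil2\sqrt N/m\rceil$. Each of the remaining
primes is $(N-|\alpha|^2)/(24m)$ for at least one such $\alpha$, so
$O(\log^2N)$ trials are enough on average. Given $P$, we get $\varpi$
from a square root of $-3$ modulo $P$ and the Euclidean algorithm.
Finally $|\alpha|^2$ is odd, so multiplying $\alpha$ by a power of
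$\omega$ puts it in $\Z[s]$.
\end{proof}

For an admissible $\mathbf c=(c_\nu)$ we set
\[
  \tau_{\mathbf c}:=\prod_\nu
   \tau_\nu^{(n+c_\nu)/2}\,\overline{\tau}_\nu^{(n-c_\nu)/2}.
\]
Up to units these are all the elements of $\OK$ of norm $m^n$, and
\begin{equation}\label{eq:tau}
  \tau_{\mathbf c}\equiv1+7^fs\sum_\nu c_\nu\gamma_\nu\pmod b .
\end{equation}
Note also that $N^{e(1-2\delta)}\leq q\leq N^e$, so that by
\eqref{eq:delta}
\begin{equation}\label{eq:sizes}
  N^n\leq q^{2+1/e+\varepsilon},\qquad
  N^{e+1+3\delta}\leq q^{1+1/e+\varepsilon}.
\end{equation}

\begin{prop}\label{prop:yes}
If the instance is solvable, there is an $x\in1+2L$ of norm $N^n$ such
that $x\equiv R(u)\pmod q$.
\end{prop}
\begin{proof}
Take $\mathbf c$ as in Lemma~\ref{lem:gadget}, and put
\[
  t:=t_0\,\tau_{\mathbf c}/m^e=2s\varpi\,(24P)^e\,\tau_{\mathbf c},
  \qquad x':=u+tJ .
\]
Then $2|t|^2=Y^n$, so $\norm x'=N^n$ by \eqref{eq:identity}. Since
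$t\in2q\,\Z[s]$, we have $x'\in u+2qL$. By \eqref{eq:tau},
$\tau_{\mathbf c}\equiv1\pmod b$, and as $\Tr s=0$ we get
\[
  \langle v,x'\rangle=\Tr(st_0\overline t)
   =|t_0|^2m^{-e}\Tr(s\overline{\tau}_{\mathbf c})\equiv0\pmod b .
\]
Thus $x'\in L_v\subseteq L'$, and $x:=R(x')$ is an element of $L$
congruent to $R(u)$ modulo $2q$.
\end{proof}

\begin{prop}\label{prop:no}
Suppose that some $x\in L$ of norm $p^k<q^{3-1/e-\varepsilon}$ has
image $g$ in $G_q$. Then the instance is solvable.
\end{prop}
\begin{proof}
Put $x':=R^{-1}(x)\in L'$. Then $x'\equiv\mu u\pmod q$ for some integer
$\mu$, and taking norms gives $p^k\equiv\mu^2p^{nl}\pmod q$. Since $p$
is not a square modulo $P$ and $l$ is even, $k$ is even. If $k<nl$ we
multiply $x$ by a power of $p$ so that $k=nl$; by \eqref{eq:sizes} the
bound on $p^k$ still holds. So we may write $k=nl+2h$, and
$0\leq h\leq2el$ because $p^k<N^{3e}$. As $q$ is a power of an odd
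prime, $\mu\equiv\pm p^h$, and after changing the sign of $x$ we may
assume $\mu=p^h$.

Since $L'\subseteq b^{-1}L$, we can use \eqref{eq:index} to write
\[
  x'=\Bigl(p^hu+\frac{q\,w}{6b}\Bigr)+tJ,\qquad
  w\in\OK,\quad t\in\frac q{6b}\,\OK .
\]
We claim that $w=0$. We have $\norm x'=p^{2h}(|u|^2+Y^n)$ and
$q^2\mid Y^n$. Expanding the left hand side modulo $q^2$ gives
$q\mid\Tr(u\overline w)$. If $w\neq0$, Proposition~\ref{prop:noshort}
applied to $\overline\alpha w$ shows that
$|w|\geq c_e\,q\,N^{-(e+1)/2}$. On the other hand, both $p^hu$ and the
first coordinate of $x'$ have absolute value at most $p^{k/2}$, so
$|w|\leq12\,b\,p^{k/2}/q$. Therefore
\[
  p^k\geq\Bigl(\frac{c_e}{12\,b}\Bigr)^2q^4N^{-e-1}
     \geq q^4N^{-e-1-3\delta}\geq q^{3-1/e-\varepsilon}
\]
by \eqref{eq:sizes}, which is a contradiction.

Thus $x'=p^hu+tJ$ and $2|t|^2=p^{2h}Y^n$. Write $x'=x''+\theta v/b$
with $x''\in L_v$ and $\theta\in\Z$. Comparing first coordinates, we
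see that $\theta\lambda su/b$ is integral at $7$. The norm of
$\lambda su$ is prime to $7$, so $b\mid\theta$ and $x'\in L_v$. In
particular $6t\in\OK$. There is only one prime of $K$ above each of
$2$ and $3$, and $|t|^2$ is an integer, so in fact $t\in q\,\OK$. The
condition $b\mid\langle v,x'\rangle$ now reads
$b\mid\Tr(st_0\overline t)$, that is,
\begin{equation}\label{eq:ratio}
  t/\overline t\equiv t_0/\overline{t}_0\pmod b .
\end{equation}

By unique factorization in $\OK$,
\[
  t=\zeta\,p^h\rho^c\cdot2s\varpi'\,(24P)^e\,\tau_{\mathbf c},
\]
where $\zeta^6=1$, $|c|\leq h$, $\varpi'$ is $\varpi$ or
$\overline\varpi$, and $\mathbf c$ is admissible. If $p$ is inert we
take $c=0$. By \eqref{eq:tau}, the congruence \eqref{eq:ratio} becomes
\begin{equation}\label{eq:final}
  \zeta^2\rho^{2c}\,\frac{\varpi'}{\overline{\varpi'}}\,
  \Bigl(1+2\cdot7^fs\sum_\nu c_\nu\gamma_\nu\Bigr)
  \equiv\frac{\varpi}{\overline\varpi}\pmod{7^{2f}}.
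\end{equation}
Reduce this modulo $7^f$ and take cubes. If $\varpi'=\overline\varpi$
we contradict \eqref{eq:generic}. Hence $\varpi'=\varpi$ and
$\rho^{6c}\equiv1\pmod{7^f}$.

Suppose that $c\neq0$. Then $p$ is split and $\rho$ is not a root of
unity. Let $7^\kappa$ be the largest power of $7$ dividing $\rho^6-1$
in $\OK\otimes\Z_7$. Here $\kappa\geq1$ depends only on $p$, and the
binomial theorem shows that $7^{f-\kappa}\mid c$. This is impossible
for large $f$, since $|c|\leq2el=O(f^4)$.

So $c=0$. Then $\zeta^2\equiv1\pmod7$, whence $\zeta^2=1$, and
\eqref{eq:final} says that $7^f$ divides $\sum c_\nu\gamma_\nu$. By the
choice of $f$ the sum is zero, and Lemma~\ref{lem:gadget} applies.
\end{proof}

\begin{thm}\label{thm:main}
Fix a prime $p\equiv1\pmod4$, a number $e=(9^r-1)/2$ with $r\geq1$,
and $0<\varepsilon<1/4$. There is a randomized algorithm, running in
expected polynomial time, which maps an instance of the partition
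problem to a prime $P$ and a vertex $g$ of $X^{p,q}$, where $q=P^e$.
Its output always satisfies the following.
\begin{enumerate}
\item If the instance is solvable, then
      $\dist(g)\leq(2+1/e+\varepsilon)\log_pq$.
\item If it is not, then $\dist(g)\geq(3-1/e-\varepsilon)\log_pq$.
\end{enumerate}
\end{thm}
\begin{proof}
The running time is given by Lemma~\ref{lem:time}. In view of
Lemma~\ref{lem:dist}, the first statement follows from
Proposition~\ref{prop:yes} and \eqref{eq:sizes}, and the second from
Proposition~\ref{prop:no}.
\end{proof}

In the corollaries, hardness refers to reductions of this kind. So a
polynomial time algorithm for any of the problems would give
$\mathrm{NP}=\mathrm{ZPP}$, and a randomized or quantum one would give
$\mathrm{NP}\subseteq\mathrm{BPP}$ or
$\mathrm{NP}\subseteq\mathrm{BQP}$.

\begin{coro}
For every constant $C<3/2$, it is NP-hard to approximate distances in
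the graphs $X^{p,q}$ of prime power level within a factor $C$. For
$C<11/9$, and in particular for the exact distance, this holds already
for the levels $q=P^4$.
\end{coro}
\begin{proof}
The quotient $(3-1/e)/(2+1/e)$ equals $11/9$ for $e=4$, and it tends
to $3/2$ as $e$ grows.
\end{proof}

We also obtain an unconditional form, for four squares, of the
hardness theorem of \cite{Sardari}.

\begin{coro}
Given $N'$, $q$ and $a\in(\Z/q\Z)^4$, it is NP-complete to decide
whether $x_0^2+x_1^2+x_2^2+x_3^2=N'$ has an integer solution
$x\equiv a\pmod q$. This remains true if $N'$ is a power of $p$ less
than $q^3$, and $q$ is the fourth power of a prime.
\end{coro}
\begin{proof}
A solution is a certificate of polynomial size. For the hardness take
$e=4$, $N'=N^9$ and $a=R(u)$, and apply Propositions~\ref{prop:yes}
and~\ref{prop:no}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:easy}, the constant $2$ in
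Theorem~\ref{thm:main} cannot be lowered unless
$\mathrm{NP}=\mathrm{ZPP}$. The constant $3$ is that of a typical
vertex. We do not claim that approximation within a factor larger than
$3/2$ is easy.
\end{remark}

\begin{remark}
Prime level would correspond to the identity \eqref{eq:identity} with
$n=3$ and $e=1$. It gives paths of length at least $3\log_pq$, which
are no shorter than typical ones, so the argument gives nothing in
that case.
\end{remark}


\begin{thebibliography}{Ma-Ad}

\bibitem[AKS]{AKS} M. Agrawal, N. Kayal and N. Saxena,
  \emph{PRIMES is in P},
  Ann. of Math. 160 (2004), 781--793.

\bibitem[Ba]{Badziahin} D. Badziahin,
  \emph{Continued fractions of certain Mahler functions},
  Acta Arith. 188 (2019), 53--81.

\bibitem[Ca-Pe]{CPP} E. Carvalho Pinto and C. Petit,
  \emph{Better path-finding algorithms in LPS Ramanujan graphs},
  J. Math. Cryptol. 12 (2018), 191--202.

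\bibitem[CGL]{CGL} D. Charles, E. Goren and K. Lauter,
  \emph{Cryptographic hash functions from expander graphs},
  J. Cryptology 22 (2009), 93--113.

\bibitem[Fr-Iw]{FI} J. Friedlander and H. Iwaniec,
  \emph{Opera de Cribro},
  Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem[Gr]{Grover} L. Grover,
  \emph{Fixed-point quantum search},
  Phys. Rev. Lett. 95 (2005), 150501.

\bibitem[Ha-Ri]{HR} H. Halberstam and H.-E. Richert,
  \emph{Sieve Methods},
  Academic Press, 1974.

\bibitem[Iw]{Iwaniec} H. Iwaniec,
  \emph{Primes of the type $\varphi(x,y)+A$ where $\varphi$ is a
  quadratic form},
  Acta Arith. 21 (1972), 203--234.

\bibitem[Iw-Ko]{IK} H. Iwaniec and E. Kowalski,
  \emph{Analytic Number Theory},
  Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Ka]{Karp} R. Karp,
  \emph{Reducibility among combinatorial problems},
  in Complexity of Computer Computations, Plenum, 1972, 85--103.

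\bibitem[Kn]{Kneser} M. Kneser,
  \emph{Klassenzahlen definiter quadratischer Formen},
  Arch. Math. 8 (1957), 241--250.

\bibitem[Lu-Pe]{LuPe} E. Lubetzky and Y. Peres,
  \emph{Cutoff on all Ramanujan graphs},
  Geom. Funct. Anal. 26 (2016), 1190--1216.

\bibitem[Lu]{Lubotzky} A. Lubotzky,
  \emph{Discrete Groups, Expanding Graphs and Invariant Measures},
  Progr. Math. 125, Birkh\"auser, 1994.

\bibitem[LPS]{LPS} A. Lubotzky, R. Phillips and P. Sarnak,
  \emph{Ramanujan graphs},
  Combinatorica 8 (1988), 261--277.

\bibitem[Ma-Ad]{MA} K. Manders and L. Adleman,
  \emph{NP-complete decision problems for binary quadratics},
  J. Comput. System Sci. 16 (1978), 168--184.

\bibitem[Mar]{Margulis} G. Margulis,
  \emph{Explicit group-theoretic constructions of combinatorial
  schemes and their applications in the construction of expanders and
  concentrators},
  Problems Inform. Transmission 24 (1988), 39--46.

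\bibitem[Pa-Sa]{PS} O. Parzanchevski and P. Sarnak,
  \emph{Super-Golden-Gates for $PU(2)$},
  Adv. Math. 327 (2018), 869--901.

\bibitem[PLQ]{PLQ} C. Petit, K. Lauter and J.-J. Quisquater,
  \emph{Full cryptanalysis of LPS and Morgenstern hash functions},
  Lecture Notes in Comput. Sci. 5229 (2008), 263--277.

\bibitem[Ro-Se]{RS} N. Ross and P. Selinger,
  \emph{Optimal ancilla-free Clifford$+T$ approximation of
  $z$-rotations},
  Quantum Inf. Comput. 16 (2016), 901--953.

\bibitem[Sard]{Sardari} N. T. Sardari,
  \emph{Complexity of strong approximation on the sphere},
  Int. Math. Res. Not. (2021), arXiv:1703.02709.

\bibitem[Sarn]{Sarnak} P. Sarnak,
  \emph{Letter to Scott Aaronson and Andy Pollington on the
  Solovay--Kitaev theorem and golden gates}, 2015.

\end{thebibliography}
\end{document}
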